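\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\Ray{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\singsupp}{singsupp}

\begin{document}

\title[How Much Cherenkov Radiation Determines a Metric]{How Much Cherenkov Radiation Determines a Riemannian Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle that outruns the waves in an anisotropic medium radiates singularities along the geodesics of a Riemannian metric. Kujanp\"a\"a showed that the metric can be recovered from this radiation if the particles have all directions and an interval of sufficiently high speeds, and if they are observed on a suitable part of a boundary where the metric is known. We show that a convergent sequence of velocities and an arbitrary piece of surface determine the metric wherever the radiation is visible, with no prior knowledge of the metric. No finite set of directions has this property, and the condition on the speed is sharp. We also show that, for a one-parameter family of velocities, the arrival times at six generic points determine the metric, whereas five points do not. One point suffices for an isotropic medium.
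\end{abstract}

\maketitle

\section{Introduction}

A charged particle moving through a dielectric faster than light does in that material is followed by a conical shock front, the Cherenkov radiation. The opening of the cone depends on the wave speed at the particle, so the front carries local information about the medium. A distant observer, however, sees the radiation of the whole trajectory and is not told where a given part of it was emitted. Singularities emitted at different points may even cancel each other.

Kujanp\"a\"a \cite{Ku} proved that an inhomogeneous anisotropic medium can nevertheless be recovered from such observations. In this article we determine how many velocities and how many receivers are needed, and remove the auxiliary geometric assumptions of his theorem.

The article is organised as follows. This section contains the model, the results and an example. Section \ref{prel} collects two geometric tools, and Section \ref{micro} turns equality of data into a statement about geodesics. The four theorems are proved in Sections \ref{pf1}--\ref{pf4}.

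\subsection{The Model}

We use the model of \cite{Ku}. Let $e$ be the Euclidean metric and $|\cdot|$ its norm. All metrics $g$ are smooth on $\R^3$ and satisfy $g\geq e$, so they are complete. Waves are governed by
\[
P=\big(\partial_t^2-g^{jk}(x)\partial_j\partial_k\big)I+F(x,D_x),
\]
where $F$ is a $3\times3$ matrix of first order differential operators. A \emph{velocity} is a vector $v=\beta\theta$ with $\beta\in(0,1)$ and $\theta\in\S^2$. Let $U\subset\R^3$ be open and bounded. A particle that passes $z\in U$ at time $0$ has the world line $K(z,v)=\{(z+tv,t):t\in\R\}$. It is represented by a compactly supported source
\[
S(x,t)=\int_{\R^3}e^{i(x-z-tv)\cdot\xi}a(x,t,\xi)\,d\xi ,
\]
where $a$ is a $\mathbb C^3$-valued classical symbol with principal part $a_r$ of degree $r$. The symbol may depend on $(z,v)$ in any way, subject to two conditions:
\begin{enumerate}[(S1)]
\item $\singsupp S\subset B\times\R$, where the ball $B$ can be kept fixed when $z$ ranges over $U$ and $v$ over a compact set of velocities;
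\item $a_r(z,0,\xi)\neq0$ whenever $|\xi|_g(z)=\xi\cdot v=1$.
\end{enumerate}
The wave is any $u\in\D'(\R^4;\mathbb C^3)$ such that $Pu-S\in C^\infty$ and $u$ is smooth for $t\leq-T$, for some $T$. Wave front sets and singular supports of vectors are unions over the components.

\begin{definition}
A \emph{ray} is a unit speed geodesic $\gamma:\R\to(\R^3,g)$, with covector $\xi(t)=\dot\gamma(t)^\flat$. It is \emph{emitted} by $K(z,v)$ at time $s$ if
\[
\gamma(s)=z+sv,\qquad \xi(s)\cdot v=1 .
\]
The emission is \emph{tangential} if $\dot\gamma(s)=v$.
\end{definition}

Emission at $x$ is possible precisely when $|v|_g(x)\geq1$, and it is tangential precisely when $|v|_g(x)=1$. This is the Cherenkov threshold.

\subsubsection{The Data}

For a smooth embedded surface $\Upsilon\subset\R^3$ and a point $y\in\R^3$ we set
\[
\D(z,v)=WF(u)|_{T(\Upsilon\times\R)},\qquad \A(z,v;y)=\{t:(y,t)\in\singsupp u\}.
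\]
The first set consists of the covectors of $WF(u)$ over $\Upsilon\times\R$, restricted to the tangent spaces of $\Upsilon\times\R$. These are the data of \cite{Ku}. The second set records only the arrival times at one receiver. We compare two systems $(g_\lambda,F_\lambda,S_\lambda)$, $\lambda=1,2$, with data $\D_\lambda$ and $\A_\lambda$. Their lower order terms and sources need not be related. Below, $W$ always denotes a bounded open set with smooth boundary that contains $U$.

\subsection{The Main Results}

Theorem 1.1 of \cite{Ku} gives $g_1=g_2$ on $U$ under the following assumptions. The surface $\Upsilon\subset\partial W$ contains a nearest boundary point of each $z\in U$, for both metrics. The metrics agree on $\Upsilon$. The data agree for all directions and all speeds in an open interval $\mathcal I_z$. Finally, $\mathcal I_z$ lies above a number $\beta_{\partial W}(z)$, which is at least the largest wave speed at $z$ and also depends on the travel times from $z$ to $\partial W$. Our first theorem needs none of these.

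\begin{theorem}\label{T1}
Let $\Upsilon$ be a surface and $V$ a set of velocities. Assume that $\D_1(z,v)=\D_2(z,v)$ for all $v\in V$ and all $z$ in a dense subset of $U$. Let $z_0\in U$, and let the velocity $v_0$ be an accumulation point of $V$ with $|v_0|_{g_1}(z_0)>1$. If some $g_1$-ray emitted by $K(z_0,v_0)$ at time $0$ meets $\Upsilon$ transversally at a positive time, then $g_1=g_2$ at $z_0$.
\end{theorem}

No geometric condition is placed on $g_2$. The two extreme cases are as follows.

\begin{corollary}\label{C1}
If the data agree as in Theorem \ref{T1}, then $g_1=g_2$ on $U$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\Upsilon$ is any nonempty surface, and $V$ is dense in $\beta\S^2$ for a single speed $\beta$ such that $\beta|\theta|_{g_1}>1$ on $U$ for all $\theta\in\S^2$.
\item $\Upsilon=\partial W$, and $V$ accumulates at a velocity $v_0$ such that $|v_0|_{g_1}>1$ on $U$ and, for every $z\in U$, some $g_1$-ray emitted by $K(z,v_0)$ at time $0$ later leaves $\overline W$.
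\end{enumerate}
\end{corollary}

\begin{remark}
Part (a) contains the theorem of \cite{Ku}. Indeed, by Baire's theorem every ball in $U$ contains a smaller ball in which $\{z:\beta\in\mathcal I_z\}$ is dense for some rational $\beta$. Part (a) applies near each point of this set.
\end{remark}

With a curve of velocities, the surface can be replaced by finitely many points.

\begin{theorem}\label{T2}
Let $V$ be the image of a smooth curve of velocities $\sigma\mapsto v(\sigma)$, $\sigma\in\R$. Assume that for every $z\in U$ the closed unit ball of $g_1(z)$ lies in the interior of the convex hull of $V$. Then the following statements hold, with exceptional null sets that depend only on $g_1$, $U$ and $V$.
\begin{enumerate}[(a)]
\item For almost every $(y_1,\dots,y_6)\in(\R^3)^6$: if $\A_1(z,v;y_i)=\A_2(z,v;y_i)$ for all $(z,v)\in U\times V$ and all $i$, then $g_1=g_2$ on $U$.
\item For almost every $y\in\R^3$: if $g_2$ is conformal to $g_1$ on $U$ and $\A_1(z,v;y)=\A_2(z,v;y)$ for all $(z,v)\in U\times V$, then $g_1=g_2$ on $U$.
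\end{enumerate}
\end{theorem}

For instance, if $\beta$ exceeds all wave speeds in $\overline U$, any sufficiently dense curve on $\beta\S^2$ will do. The trajectories then form a three-parameter family, so the problem is formally determined.

The next theorem shows that these results are sharp.

\begin{theorem}\label{T3}
\leavevmode
\begin{enumerate}[(a)]
\item \emph{Finitely many directions do not suffice.} Let $\beta\in(0,1)$ and let $\Theta\subset\S^2$ be finite. There are balls $U\subset W$ and metrics $g_1,g_2$, Euclidean outside a compact subset of $W$, with the following properties. On $U$ both metrics are isotropic, satisfy $g_\lambda>\beta^{-2}e$, and differ at every point. For all $(z,v)\in U\times\beta\Theta$, every ray emitted by $K(z,v)$ later crosses $\Upsilon=\partial W$ transversally, and $\D_1(z,v)=\D_2(z,v)$.
\item \emph{Five receivers do not suffice.} Let $0<k<\beta<1$, $g_1=k^{-2}e$ and $U\neq\emptyset$. Let $Y$ be a set of at most five points, or any subset of a circle. There is a metric $g_2\neq g_1$, equal to $g_1$ outside $U$, such that $\A_1(z,v;y)=\A_2(z,v;y)$ for all $z\in U$, $\beta\leq|v|<1$ and $y\in Y$.
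\item \emph{Nothing is determined below the threshold.} Let $z_0\in U\setminus\overline\Upsilon$, and assume that $g_1>e$ at $z_0$ and $\sup_{v\in V}|v|_{g_1}(z_0)<1$. Then there is a system with the same sources and the same data $\D$ on $U\times V$ whose metric differs from $g_1$ at $z_0$.
\end{enumerate}
In (a) and (b), $P_\lambda=(\partial_t^2-\Delta_{g_\lambda})I$, and both systems have the point source $\chi(x)\delta(x-z-tv)\,dx^1$ with the same cut-off $\chi$.
\end{theorem}

Thus, at a fixed speed, a set of directions always determines the visibly radiating part of a medium if and only if the set is infinite. The media in (a) contain regions where waves are faster than the particles. If this is excluded in advance, finitely many velocities are enough.

\begin{theorem}\label{T4}
Let $c<1$ and $g_1,g_2\geq c^{-2}e$ on $\R^3$. Let $V$ consist of the vertices and the midpoints of the sides of a triangle of velocities whose plane does not meet $\{|v|\leq c\}$. Assume that every $g_1$-ray starting in $U$ reaches $\Upsilon=\partial W$. If $\D_1=\D_2$ on $U\times V$, then $g_1=g_2$ on $U$.

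The three vertices suffice if, in addition, $S_2$ is singular only over $W$ and every $g_2$-ray starting in $W$ stays outside $\overline W$ after its first contact with $\partial W$.
\end{theorem}

We do not know the least possible number of velocities in Theorem \ref{T4}.

\subsection{Background and Previous Work}

The closest earlier result is \cite{Ku}, and we know of no later improvement of it. The argument there follows a nearly shortest geodesic to the boundary and locates its origin by intersecting the Cherenkov cones of two directions. We borrow the idea of intersecting cones for Theorem \ref{T4}. Theorems \ref{T1} and \ref{T2} rest instead on the first variation of arc length with respect to the velocity.

The creation of singularities by a conormal source is described by the calculus of Melrose and Uhlmann \cite{MU}; see also \cite{GU}, and \cite[Proposition 3.1]{Ku} for the present systems. We give a short proof by geometric optics of the version that we need.

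Reading a metric from the eikonal equations of distance functions is a standard device \cite{KKL}. Related problems with instantaneous point sources are studied in \cite{LS,PS,KLU,ISTU}. There each wave has a single origin, so the difficulty of locating the emission along a trajectory does not arise.

The proof of Theorem \ref{T3}(a) uses the known fact that a piece of a round sphere can delay all geodesics by the same time; see the example in \cite{CW}. Exchanging two objects along every direction of observation is modelled on the switching components of discrete tomography.

\subsection{Illustrative Example}

Suppose that the travel time $\psi(x)$ from $x$ to a receiver is smooth; in a homogeneous medium $\psi(x)=|x-y|/k$. The radiation of $K(z,v)$ arrives at a critical value $T(z,v)$ of $s\mapsto s+\psi(z+sv)$. At a nondegenerate critical point $s$, with $\xi=-d\psi(z+sv)$, we have
\[
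d_zT=-\xi,\qquad d_vT=-s\,\xi .
\]
Moving the trajectory therefore reveals the emitted covector, and changing the velocity reveals the time of emission. Together they give a unit covector of $g$ at a known point. The proofs carry this out in the presence of caustics, glancing rays and cancellations.

\section{Preliminaries}\label{prel}

\subsection{The First Variation}

The $g_\lambda$-rays through $\Upsilon$ are parametrised by
\[
\Ray_\lambda=\{r=(y,\zeta,\ell): y\in\Upsilon,\ \zeta\in T_y^*\R^3,\ |\zeta|_{g_\lambda}=1,\ \ell\in\R\},
\]
where the ray $r$ is at $y$ with covector $\zeta$ at time $\ell$. Let $x(r,t)$ and $\Xi(r,t)$ be its position and covector at time $t$, and put $\eta=\zeta|_{T_y\Upsilon}$. If $J$ is the variation field of a family of unit speed geodesics, then $\Xi\cdot J$ is independent of $t$. Evaluating at $t=\ell$ gives
\begin{equation}\label{var}
\Xi\cdot dx-dt=\eta\cdot dy-d\ell\qquad\text{on }\Ray_\lambda\times\R .
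\end{equation}
The same holds, with $dy=0$, if $\Upsilon$ is replaced by a point.

The normal component $\nu$ of $\zeta$ satisfies $\nu^2=1-|\eta|^2_{g_\lambda}$, where the norm is that of the induced metric. Hence at most two rays have given $(y,\eta,\ell)$. We call $r$ \emph{glancing} if $\nu=0$.

\subsection{A Form of Sard's Theorem}

The following lemma lets us differentiate equations whose solutions are not known to depend smoothly on a parameter.

\begin{lemma}\label{sard}
Let $\pi:M\to Z$ and $G:M\to\R^k$ be smooth maps on a second countable manifold. For almost every $z\in Z$, every $m\in\pi^{-1}(z)$ with $G(m)=0$ satisfies $d\pi(\ker dG_m)=T_zZ$.
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,k\}$, let $M_J$ be the submanifold where the functions $G_j$, $j\in J$, vanish and have independent differentials. Every zero $m$ of $G$ lies in some $M_J$ with $T_mM_J=\ker dG_m$. Take $z$ to be a regular value of all the maps $\pi|_{M_J}$.
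\end{proof}

In other words, for almost every $z$ and at \emph{every} solution above $z$, each variation $\delta z$ extends to a solution of the linearised equations. Equations with values in a manifold are covered by using countably many charts.

\section{Microlocal Methods}\label{micro}

Up to a nonzero real factor in the fibre, the null bicharacteristics of $P$ are the curves $\Gamma(t)=(\gamma(t),t;\xi(t),-1)$, where $\gamma$ is a ray. We have
\[
WF(S)\subset N^*K=\{(z+tv,t;\xi,-\xi\cdot v)\},
\]
and $\Gamma(s)\in N^*K$ means exactly that $\gamma$ is emitted at time $s$.

We use the theorem on propagation of singularities (\cite{DH}, and \cite{De} for systems). It states that $WF(Pu)\subset WF(u)$, that $WF(u)\setminus WF(Pu)$ is characteristic, and that a null bicharacteristic segment disjoint from $WF(Pu)$ is either contained in $WF(u)$ or disjoint from it. Since rays are defined for all times, it has the following consequence.

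\begin{lemma}\label{upper}
If $u$ is smooth for $t\leq-T$, then every point of $WF(u)\setminus WF(Pu)$ lies on a null bicharacteristic that meets $WF(Pu)$ at an earlier time.
\end{lemma}

\begin{lemma}\label{lower}
Let $\gamma$ be emitted non-tangentially at time $s$, with $a_r(\gamma(s),s,\xi(s))\neq0$, and let $\ell>s$. If $\Gamma(t)\notin WF(S)$ for all $t\leq\ell$ with $t\neq s$, then $\Gamma(\ell)\in WF(u)$.
\end{lemma}

\begin{proof}
Translate time so that $s=0$, and write $z=\gamma(0)$, $\xi=\xi(0)$. Suppose that $\Gamma(\ell)\notin WF(u)$. Propagating from $\ell$ and from $-T$, we find that $\Gamma(t)\notin WF(u)$ for all small $t\neq0$.

Let $\psi$ be the signed distance to a small surface through $z$ with conormal $\xi$, so that $|d\psi|_g=1$ and $d\psi(z)=\xi$. The vector $v$ has the nonzero component $v-\dot\gamma(0)$ along this surface. We can therefore choose its second fundamental form so that $\partial_v^2\psi(z)\neq0$. Then $t=0$ is a nondegenerate critical point of $\psi(z+tv)-t$. Let $\chi(t)$ be a cut-off, equal to $1$ near $0$, with support so small that it contains no other critical point.

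Geometric optics gives, for small $|t|$, functions
\[
w_\tau=e^{-i\tau(\psi(x)-t)}b,\qquad b\sim\sum_{j\geq0}\tau^{-j}b_j(x,t),\qquad P^{\mathsf t}w_\tau=O(\tau^{-\infty})\ \text{ in }C^\infty ,
\]
where $P^{\mathsf t}$ is the transpose. The transport equations are linear ordinary differential equations along the rays of $\psi$. Hence we may take $b$ supported in an arbitrarily thin tube around $(\gamma(t),t)$, with $b_0(z,0)=\overline{a_r(z,0,\xi)}$. As $\tau\to\infty$,
\[
\langle S,\chi w_\tau\rangle=\langle u,[P^{\mathsf t},\chi]w_\tau\rangle+O(\tau^{-\infty})=O(\tau^{-\infty}),
\]
because $(x,t;d\psi,-1)\notin WF(u)$ on the support of the commutator term if the tube is thin.

On the other hand, stationary phase, first in $x$ and the frequency variable and then in $t$, gives
\[
|\langle S,\chi w_\tau\rangle|=C\tau^{r-1/2}\big(|a_r(z,0,\xi)|^2+o(1)\big),\qquad C>0 .
\]
This is a contradiction.
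\end{proof}

\begin{proposition}\label{alt}
Let $\gamma$ be a $g_1$-ray emitted non-tangentially by $K=K(z,v)$ at time $0$. Let $\ell>0$ and $y=\gamma(\ell)$. Assume that $\A_1(z,v;y)=\A_2(z,v;y)$, or that $y\in\Upsilon$ and $\D_1(z,v)=\D_2(z,v)$. Then at least one of the following holds:
\begin{enumerate}
\item[(0)] $y=z+\ell v$;
\item[(1)] $\gamma$ is also emitted by $K$ at a time $s\neq0$;
\item[(2)] $K$ emits, at some time $s<\ell$, a $g_2$-ray that is at $y$ at time $\ell$. For the data $\D$, this ray has the same $\eta$ as $\gamma$.
\end{enumerate}
In cases $\lambda=1,2$ the point $(z+sv,s)$ lies in $\singsupp S_\lambda$.
\end{proposition}

\begin{proof}
If (1) fails, then $\Gamma(\ell)\in WF(u_1)$ by (S2) and Lemma \ref{lower}. So $WF(u_2)$ contains a covector over $(y,\ell)$, which for the data $\D$ restricts to $(\eta,-1)$. If this covector is in $WF(S_2)$, we have (0). Otherwise Lemma \ref{upper} gives (2).
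\end{proof}

\section{Proof of Theorem \ref{T1}}\label{pf1}

We first show that the competing rays in Proposition \ref{alt} are emitted with the same covector. We then show that they are emitted at the same time, and finally recover the metric.

Let $n_0=(z_0,\xi_0)$ be the initial covector of the ray in the theorem. Let $N$ be a small neighbourhood of $n_0$ in the unit cosphere bundle of $g_1$. The ray that starts from $n=(z,\xi)\in N$ at time $0$ crosses $\Upsilon$ transversally near the given crossing. The resulting functions $(y,\eta,\ell)$ are coordinates on $N$, and \eqref{var} reads
\begin{equation}\label{var1}
\xi\cdot dz=\eta\cdot dy-d\ell .
\end{equation}

We only consider $v$ near $v_0$, and take $N$ so small that $\xi^\sharp\notin\R v$ on $N$. Then $\Sigma_v=\{n\in N:\xi\cdot v=1\}$ is a four-dimensional manifold, and $z:\Sigma_v\to\R^3$ is a submersion. A tangent vector to $N$ with $\delta y=\delta\eta=0$ points along the geodesic flow, so
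\begin{equation}\label{inj}
\delta y=0,\quad\delta\eta=0,\quad\delta z\in\R v\qquad\Longrightarrow\qquad\delta n=0 .
\end{equation}

\begin{definition}
Let $n\in\Sigma_v$. We call $(n,v)$ a \emph{direct hit} if $y=z+\ell v$. A \emph{match} for $(n,v)$ is a triple $(\lambda,r,s)$, where $r\in\Ray_\lambda$ has the same $(y,\eta,\ell)$ as $n$,
\begin{equation}\label{match}
x(r,s)=z+sv,\qquad\Xi(r,s)\cdot v=1 ,
\end{equation}
$|s|\leq C_0$, and $|s|\geq c_0$ if $\lambda=1$.
\end{definition}

We choose the constants $c_0,C_0>0$ so that cases (1) and (2) of Proposition \ref{alt} give matches. The constant $C_0$ exists by (S1). The constant $c_0$ exists because a ray from $N$ has initial velocity bounded away from $v$, and so cannot meet $K(z,v)$ at small nonzero times.

Every sequence of matches for convergent pairs $(n,v)$ has a subsequence converging to a match. The points of $\Sigma_v$ that lie over the dense subset of $U$ are dense in $\Sigma_v$. Hence, for $v\in V$ near $v_0$, \emph{every} $n\in\Sigma_v$ gives a direct hit or has a match.

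\begin{lemma}\label{generic}
Fix $v$ near $v_0$. For almost every $n\in\Sigma_v$:
\begin{enumerate}[(i)]
\item every match satisfies $\Xi(r,s)=\xi$;
\item no match satisfies $\partial_tx(r,s)=v$;
\item if $(n,v)$ is a direct hit, then $\xi|_{T_y\Upsilon}=\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{sard} to the equations of a match, with the projection $(n,r,s)\mapsto n$. Every $\delta n\in T\Sigma_v$ then extends to a solution $(\delta n,\delta r,\delta s)$ of the linearised equations. We write $\delta x$ and $\delta\Xi$ for the variations of $x(r,s)$ and $\Xi(r,s)$. By \eqref{var}, \eqref{var1} and \eqref{match},
\[
\xi\cdot\delta z=\Xi\cdot\delta x-\delta s=\Xi\cdot(\delta z+v\,\delta s)-\delta s=\Xi\cdot\delta z .
\]
Since $\delta z$ is arbitrary, $\Xi=\xi$.

(ii) Suppose first that the match is not glancing and $\partial_tx=v$. Add the equation $\Xi=g_\lambda(x)v$ to the system before applying Lemma \ref{sard}, and choose the extensions to depend linearly on $\delta n$. As $\dim\Sigma_v=4$, some $\delta n\neq0$ has $\delta x=0$. Then $\delta\Xi=0$ by the added equation. To first order, the ray $r$ is thus only translated in time, and by transversality $\delta y=\delta\eta=0$. Also $\delta z=-v\,\delta s$, which contradicts \eqref{inj}.

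If the match is glancing, add the equation $\nu=0$ instead. The glancing pairs $(y,\zeta)$ form a three-dimensional manifold, so some $\delta n\neq0$ has $\delta y=\delta\zeta=0$. Again the ray is only translated in time, so $\delta x\in\R\,\partial_tx$. If $\partial_tx=v$, then $\delta z\in\R v$, which contradicts \eqref{inj}.

(iii) By Lemma \ref{sard} we may assume that $\delta y=\delta z+v\,\delta\ell$ on all of $T_n\Sigma_v$. Since $\delta z$ is arbitrary, $\delta y$ ranges over all of $T_y\Upsilon$. By \eqref{var1}, $\xi\cdot\delta y=\xi\cdot\delta z+\delta\ell=\eta\cdot\delta y$.
\end{proof}

Choose $v_k\in V\setminus\{v_0\}$ such that $v_k\to v_0$ and $(v_k-v_0)/|v_k-v_0|\to w$. On $N$ define
\[
a=\xi\cdot v_0-1,\qquad\rho=1-|\eta|_{g_2}^2 .
\]
We have $da\neq0$, and $d\rho\neq0$ wherever $\rho=0$. After shrinking $N$, we can therefore introduce product coordinates $(m,a)$, with $m\in\Sigma_{v_0}$, such that either $\rho$ or $\partial_a\rho$ has no zeros on $N$. For large $k$, the manifold $\Sigma_{v_k}$ is a smooth graph $a=a_k(m)$ over a fixed neighbourhood of $n_0$ in $\Sigma_{v_0}$.

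Almost every $m$ in this neighbourhood has the following properties:
\begin{itemize}
\item Lemma \ref{generic} holds at $(m,0)$ for $v_0$, and at $(m,a_k(m))$ for $v_k$, for all large $k$;
\item $\xi(m)\cdot w\neq0$.
\end{itemize}
The second condition excludes at most two covectors above each $z$, since a line meets an ellipsoid in at most two points.

Fix such an $m$, and write $n(a)=(m,a)$ and $n(a_k)=(z_k,\xi_k)$. Since $a_k=-\xi_k\cdot(v_k-v_0)$, for large $k$ we have
\begin{equation}\label{ak}
a_k\neq0,\qquad a_k\to0,\qquad|v_k-v_0|=O(|a_k|).
\end{equation}

\begin{lemma}\label{flat}
Along a subsequence, $(n(a_k),v_k)$ has a match $(2,r_k,s_k)$ with $s_k=O(|a_k|^j)$ for every $j$.
\end{lemma}

\begin{proof}
Suppose that there are infinitely many direct hits. Then $(n(0),v_0)$ is a direct hit too. Along $n(a)$, the function $\phi=\xi\cdot(y-z)-\ell$ vanishes at infinitely many $a_k$, so $\phi'(0)=0$. But \eqref{var1} and Lemma \ref{generic}(iii) give, at $a=0$,
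\[
\phi'=(y-z)\cdot\xi'+(\xi-\eta)\cdot y'=\ell\,v_0\cdot\xi'=\ell>0 .
\]
So, along a subsequence, there are matches $(\lambda,r_k,s_k)$ with fixed $\lambda$ that converge to a match $(\lambda,r_0,s_0)$ for $(n(0),v_0)$.

Near $r_0$, the rays in $\Ray_\lambda$ that have the coordinates $(y,\eta,\ell)$ of some $n(a)$ form a smooth curve $r(\sigma)$ with $r(0)=r_0$. If $r_0$ is not glancing, take $\sigma=a$. If it is glancing, then $\lambda=2$, and we take $\sigma=\nu$ and solve $\sigma^2=\rho(n(a))$ for $a$. In both cases $a=a(\sigma)$ is smooth and vanishes at $0$ to an exact order $q\in\{1,2\}$. We have $r_k=r(\sigma_k)$ with $0\neq\sigma_k\to0$.

Regard $z$ and $\xi$ as functions of $\sigma$, and $x$ and $\Xi$ as functions of $(\sigma,t)$. Set
\[
X=x-z,\qquad\phi=\xi\cdot X-t .
\]
By \eqref{var} and \eqref{var1}, $\Xi\cdot dx-dt=\xi\cdot dz$. Therefore
\begin{equation}\label{dphi}
d\phi=X\cdot d\xi+(\xi-\Xi)\cdot dx .
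\end{equation}
By \eqref{match} and Lemma \ref{generic}(i),
\begin{equation}\label{atk}
X=s_kv_k,\qquad\Xi=\xi,\qquad\phi=0\qquad\text{at }(\sigma_k,s_k).
\end{equation}

By Lemma \ref{generic}(ii), there is a covector $\alpha$ with $\alpha\cdot(\partial_tX(0,s_0)-v_0)\neq0$. The equation $\alpha\cdot(X-tv_0)=0$ thus defines a smooth function $t=s(\sigma)$ with $s(0)=s_0$. At $(\sigma_k,s_k)$ its left side equals $s_k\,\alpha\cdot(v_k-v_0)$. By \eqref{ak}, this gives $|s_k-s(\sigma_k)|\leq C|s_k||\sigma_k|^q$, and hence, for large $k$,
\begin{equation}\label{close}
|s_k-s(\sigma_k)|\leq2C|s(\sigma_k)||\sigma_k|^q .
\end{equation}

Suppose that $s(\sigma)$ vanishes at $0$ to a finite exact order $j\geq0$, and put $p=j+q\geq1$. Then $s_k-s(\sigma_k)=O(|\sigma_k|^p)$. By \eqref{atk}, $\xi-\Xi=O(|\sigma_k|^p)$ on the segment from $(\sigma_k,s_k)$ to $(\sigma_k,s(\sigma_k))$. Integrating \eqref{dphi} along this segment shows that the smooth function $\Phi(\sigma)=\phi(\sigma,s(\sigma))$ satisfies $\Phi(\sigma_k)=O(|\sigma_k|^{2p})$. By Taylor's formula, $\Phi$ vanishes at $0$ to order at least $2p$. In particular,
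\[
\Phi'(\sigma_k)=O(|\sigma_k|^{p}).
\]
On the other hand, $X(\sigma_k,s(\sigma_k))=s(\sigma_k)v_0+O(|\sigma_k|^p)$ and $v_0\cdot d\xi=da$. So \eqref{dphi} gives
\[
\Phi'(\sigma_k)=s(\sigma_k)\,a'(\sigma_k)+O(|\sigma_k|^p).
\]
The first term on the right has the exact order $p-1$, which is a contradiction.

Thus $s(\sigma)$ vanishes to infinite order, and \eqref{close} gives the estimate for $s_k$. Since $s_k\to0$, we must have $\lambda=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Define $f(z,\xi)=|\xi|^2_{g_2}(z)-1$ on $N$. By \eqref{atk}, $\xi_k$ is a unit covector of $g_2$ at $z_k+s_kv_k$. Lemma \ref{flat} gives $f(m,a_k)=O(a_k^2)$ along a subsequence, so $f=\partial_af=0$ at $(m,0)$. This holds for almost every $m$ near $n_0$. By continuity, $f$ and $df$ vanish on $\Sigma_{v_0}$ near $n_0$.

Consider the quadratic form $h(\xi)=|\xi|^2_{g_2}(z_0)-|\xi|^2_{g_1}(z_0)$, which equals $f$ on the unit cosphere at $z_0$. It vanishes on an arc of the ellipse $\{|\xi|_{g_1}=\xi\cdot v_0=1\}$. Its restriction to the plane $\xi\cdot v_0=1$ is therefore a multiple of $|\xi|_{g_1}^2-1$. By homogeneity,
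\[
h(\xi)=\mu\big(|\xi|^2_{g_1}-(\xi\cdot v_0)^2\big),\qquad\mu\in\R .
\]
On the cosphere this is $\mu(1-(1+a)^2)$, whose differential at $\xi_0$ is $-2\mu\,da$. Since $da\neq0$ on the cosphere at $\xi_0$, we get $\mu=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
It suffices to apply Theorem \ref{T1} at a dense set of points.

(a) Fix $y\in\Upsilon$, and let $z\in U$ lie outside the null set $\exp_y(T_y\Upsilon)$. By completeness there is a $g_1$-ray from $z$ to $y$, and it meets $\Upsilon$ transversally there. Its initial covector $\xi$ and initial Euclidean direction $\theta$ satisfy $\xi\cdot\beta\theta=\beta|\theta|_{g_1}>1$. Since $\beta\S^2$ is connected and symmetric, it contains a point $v_0$ with $\xi\cdot v_0=1$.

(b) Let $\varrho$ be a defining function of $\partial W$, and let $E$ be the three-dimensional manifold of unit covectors of rays tangent to $\partial W$. At a point where $\varrho\circ\gamma$ has a zero of order at least three, the geodesic vector field is tangent to $E$. Along the orbit of such a point, the flow map defined on $E\times\R$ has rank at most three. Compose this map with a local retraction onto the four-dimensional manifold $\{|\xi|_{g_1}=\xi\cdot v_0=1\}$ over $U$. By Sard's theorem, for almost every initial covector in that manifold all zeros of $\varrho\circ\gamma$ have order at most two. If such a ray leaves $\overline W$, then $\varrho\circ\gamma$ changes sign, so it has a simple zero at a positive time. As leaving $\overline W$ is an open condition, Theorem \ref{T1} applies at points arbitrarily close to any $z\in U$.
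\end{proof}

\section{Proof of Theorem \ref{T2}}\label{pf2}

For $y\neq z$ outside the $g_1$-cut locus of $z$, put $\psi=\dist_{g_1}(\,\cdot\,,y)$ and $\xi=\xi(z,y)=-d\psi(z)$. This is the initial covector of the shortest ray from $z$ to $y$. We call such a pair $(z,y)$ \emph{good} if there is a $\sigma$ for which $v=v(\sigma)$ and $v'=v'(\sigma)$ satisfy
\begin{equation}\label{good}
\xi\cdot v=1,\qquad\xi\cdot v'\neq0,\qquad\xi^\sharp\neq v,\qquad\partial_v^2\psi(z)\neq0,\qquad y\neq z+\psi(z)v .
\end{equation}
The good pairs form an open set, by the implicit function theorem.

\begin{lemma}\label{ae}
For every $z\in U$, the pair $(z,y)$ is good for almost every $y$.
\end{lemma}

\begin{proof}
By the assumption on the convex hull, for each unit covector $\xi$ the function $\sigma\mapsto\xi\cdot v(\sigma)$ takes values above and below $1$. So it takes the value $1$. For almost every $\xi$ we have $\xi^\sharp\notin V$. Lemma \ref{sard}, applied to the equation $\xi\cdot v(\sigma)=1$, then gives $\xi\cdot v'\neq0$ at every solution, for almost every $\xi$.

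Fix such $\xi$ and $\sigma$, let $\gamma$ be the ray from $(z,\xi)$, and put $\psi_\ell=\dist_{g_1}(\,\cdot\,,\gamma(\ell))$ for positive $\ell$ below the cut time. For $x$ near $z$, let $\omega(x)$ be the final velocity of the shortest ray from $x$ to $\gamma(\ell)$. Then
\[
\partial_\ell\psi_\ell(x)=g_1(\omega(x),\omega(z))=1-\tfrac12|\omega(x)-\omega(z)|^2_{g_1}.
\]
The points $z$ and $\gamma(\ell)$ are not conjugate, so the kernel of $d\omega$ at $z$ is $\R\xi^\sharp$, which does not contain $v$. Hence
\[
\partial_\ell\,\partial_v^2\psi_\ell(z)=-|d\omega(v)|_{g_1}^2<0,
\]
and the fourth condition in \eqref{good} fails for at most one $\ell$. The fifth can fail only on the null set $z+\R V$. The cut locus is also a null set, and the lemma follows by using polar coordinates at $z$.
\end{proof}

\begin{proposition}\label{eik}
Let $y$ be such that $(z,y)$ is good for almost every $z\in U$, and assume that the arrival times at $y$ agree on $U\times V$. Then $|\xi(z,y)|_{g_2}=1$ for almost every $z\in U$.
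\end{proposition}

\begin{proof}
Near a good point, choose a smooth function $\sigma(z)$ that satisfies \eqref{good}, and write $v=v(\sigma(z))$. Differentiating $\xi\cdot v=1$ in the direction $v$ gives
\[
(\xi\cdot v')\,d\sigma(v)=\partial_v^2\psi\neq0 .
\]
Case (0) of Proposition \ref{alt} is excluded by \eqref{good}. So for each $z$ there are $\lambda\in\{1,2\}$, a $g_\lambda$-ray that is at $y$ at time $\ell=\psi(z)$, and a time $s$ at which
\[
x=z+s\,v(\sigma(z)),\qquad\Xi\cdot v(\sigma(z))=1 .
\]
Here $s\neq0$ if $\lambda=1$. By Lemma \ref{sard}, for almost every $z$ these equations can be linearised along every $\delta z$. Formula \eqref{var}, with $dy=0$, gives $\Xi\cdot\delta x-\delta s=-d\psi(\delta z)=\xi\cdot\delta z$. That is,
\[
(\xi-\Xi)\cdot\delta z=s\,(\Xi\cdot v')\,d\sigma(\delta z).
\]
For $\delta z=v$ the left side vanishes, so $s\,(\Xi\cdot v')=0$. The right side therefore vanishes for all $\delta z$, and $\Xi=\xi$. Since $\xi\cdot v'\neq0$, we get $s=0$. Hence $\lambda=2$, and $\xi$ is a unit covector of $g_2$ at $z$.
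\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{ae} and Fubini's theorem, almost every $y$ satisfies the first assumption of Proposition \ref{eik}. One common unit covector determines a conformal factor, so (b) follows by continuity.

For (a), fix $z$. The six-tuples of unit covectors on which some nonzero quadratic form vanishes are the zeros of a nontrivial real analytic determinant, so they form a null set. The map $y\mapsto\xi(z,y)$ is a submersion away from $z$ and its cut locus. By Fubini's theorem again, almost every $(y_1,\dots,y_6)$ has the property that, for almost every $z$, no nonzero quadratic form vanishes on all six covectors $\xi(z,y_i)$. By Proposition \ref{eik}, the form $g_2^{-1}(z)-g_1^{-1}(z)$ does vanish on them for almost every $z$. Hence $g_1=g_2$ on $U$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{pf3}

\subsection{Finitely Many Directions}

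We place two different radiators on each trajectory and exchange them. The change in emission times is compensated by wave guides of constant curvature.

After enlarging $\Theta$, we may assume that $\Theta=\{\pm\theta_1,\dots,\pm\theta_J\}$ with pairwise non-parallel $\theta_i$. Let $(\mathbb M,g_{\mathbb M})$ be the round $3$-sphere of radius $1/(2\beta)$. All its geodesics have the period $\pi/\beta$. Let $D_0:\R^3\to\mathbb M$ be the inverse stereographic projection, so that
\[
D_0^*g_{\mathbb M}=\beta^{-2}(1+|x|^2)^{-2}e
\]
is Maxwell's fish-eye. Let $c_\theta$ be the great circle that extends $D_0(\R\theta)$, oriented by $\theta$.

Call the points $0,\pi\theta_1,\dots,\pi\theta_J$ \emph{vertices}. For the metric $g_\lambda$, give the vertex $0$ the \emph{type} $\lambda$ and all other vertices the type $3-\lambda$. For $\theta\in\Theta$ and $\kappa\in\{1,2\}$, the line $\R\theta$ contains exactly one vertex $p_\lambda=p_\lambda(\theta,\kappa)$ of type $\kappa$. We have
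\[
p_\lambda=t_\lambda\beta\theta,\qquad t_\lambda=t_\lambda(\theta,\kappa)\in\{0,\pm\pi/\beta\}.
\]

\subsubsection*{The wave guides}
Choose distinct points $q=q(\theta,\kappa)$ in the plane $x^3=10$. For each $\lambda$, join $p_\lambda(\theta,\kappa)$ to $q(\theta,\kappa)$ by a smooth embedded arc below this plane. The arc starts as a straight segment in the direction $\theta$ and ends as a vertical segment. We take the arcs to be disjoint except for common initial vertices, to avoid the other vertices, and to have the same large Euclidean length $L$. Let $\mathcal G_\lambda$ be their union.

We construct a local diffeomorphism $D_\lambda$ from a neighbourhood of $\mathcal G_\lambda$ into $\mathbb M$. Fix $\mu\in(\beta,1)$ and rotations $O_\theta$ with $O_\theta e_3=\theta$. Prescribe
\begin{equation}\label{germs}
D_\lambda(x)=D_0(x-p)\ \text{ near a vertex }p,\qquad D_\lambda(x)=D_0\big(\mu O_\theta(x-q)\big)\ \text{ near }q(\theta,\kappa).
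\end{equation}
These maps are conformal. Their scale factors lie in $(1,1/\beta)$ near these points, except at the vertices themselves, where the factor is $1/\beta$.

Extend the scale factor along each arc to a smooth function $m$ with values in $(1,1/\beta)$. Its integral over the arc can be given any value between $L+1$ and $L/\beta-1$. As $L$ is large, we can arrange that the integral is $\Lambda-t_\lambda(\theta,\kappa)$, where $\Lambda$ is one fixed multiple of $\pi/\beta$. Map the arc onto $c_\theta$ with speed $m$. It winds around a whole number of times, so this agrees with \eqref{germs} at both ends.

Next, choose orientation preserving similarities of ratio $m$ between the normal planes of the arc and those of $c_\theta$, agreeing with \eqref{germs} near the ends. This is possible because $SO(2)$ is connected. Extend the map to a tubular neighbourhood by the normal exponential maps, and patch it to \eqref{germs} by cut-offs near the ends. The patching does not change the $1$-jet along the arc.

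We obtain $D_\lambda$ with $D_\lambda^*g_{\mathbb M}=m^2e$ along the arcs. On a thin neighbourhood of $\mathcal G_\lambda$ we then have $e<D_\lambda^*g_{\mathbb M}<\beta^{-2}e$, except at the vertices. Define
\[
\tilde g_\lambda=e+\chi_\lambda\,(D_\lambda^*g_{\mathbb M}-e),
\]
where $0\leq\chi_\lambda\leq1$ is compactly supported in this neighbourhood and equals $1$ near $\mathcal G_\lambda$. In $\{x^3\geq10\}$ we take $\chi_1=\chi_2$ to be a sum of disjoint radial bump functions centred at the points $q$. Each arc is then a geodesic of $\tilde g_\lambda$. By symmetry it continues beyond $q$ as a vertical half-line, near which $\tilde g_1=\tilde g_2$.

\subsubsection*{The radiators}
Fix a radial cut-off $0\leq\chi_0\leq1$ that equals $1$ near $0$. Its support is a ball so small that, when centred at a vertex, it lies where $\tilde g_\lambda$ is the fish-eye and meets $\mathcal G_\lambda$ only in the initial segments. For small $\epsilon>0$, define $g_\lambda$ by multiplying $\tilde g_\lambda$ by $(1+\kappa\epsilon\chi_0(x-p))^2$ near each vertex $p$ of type $\kappa$.

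For $v\in\beta\Theta$, the inequality $|v|_{g_\lambda}\geq1$ now holds exactly on the balls $B_p=\{|x-p|^2\leq\kappa\epsilon\}$. Let $U=\{|x|^2<\epsilon\}$. On $U$,
\[
g_\lambda=(1+\lambda\epsilon)^2\beta^{-2}(1+|x|^2)^{-2}e ,
\]
which has the required properties. Let $W$ be a large ball, and let the cut-off $\chi$ of the source equal $1$ on $\overline W$.

Fix $z\in U$ and $v=\beta\theta\in\beta\Theta$. The trajectory passes through the interiors of the two balls centred at $p_\lambda(\theta,1)$ and $p_\lambda(\theta,2)$, and misses the other balls. An emitted ray starts within $O(\sqrt\epsilon)$ of one of these vertices, in a direction within $O(\sqrt\epsilon)$ of $\theta$. Moreover $g_\lambda\to\tilde g_\lambda$ in $C^\infty$ as $\epsilon\to0$. So, for small $\epsilon$, the ray follows the corresponding arc within the set $\{\chi_\lambda=1\}$, passes near $q$ at a time near $\Lambda$, and escapes upwards. It crosses $\partial W$ transversally, and it does not return to the perturbed neighbourhood of any vertex after leaving its own.

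Fix $\kappa$. The translation of space-time by $(t_2-t_1)(v,1)$ preserves $K(z,v)$ and carries $g_1$ near $p_1$ to $g_2$ near $p_2$. It therefore gives a bijection $\gamma_1\leftrightarrow\gamma_2$ between the rays emitted near these two vertices. After they leave the perturbed balls, $D_1\circ\gamma_1$ and $D_2\circ\gamma_2$ are the same geodesic of $\mathbb M$ up to the time shift $t_2-t_1$. This shift is a multiple of the period. Near $q$ the maps $D_1$ and $D_2$ coincide and are injective. Hence $\gamma_1(t)=\gamma_2(t)$ for $t$ near $\Lambda$, and so for all later times.

\subsubsection*{The wave front sets}
It remains to rule out cancellation. Let $u_\lambda$ be the real solution that vanishes for large negative times. We claim that $WF(u_\lambda)$ is the union of $WF(S)$ and the forward bicharacteristics of all emitted rays, with both signs of the covector. This gives $\D_1(z,v)=\D_2(z,v)$.

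One inclusion is Lemma \ref{upper}. Since $WF(u_\lambda)$ is closed and symmetric, the other follows from Lemma \ref{lower} if a dense set of the emitted rays is emitted only once, and non-tangentially. The trajectory passes through the interior of $B_p$, so the non-tangential emissions are dense. A ray that is emitted twice meets the trajectory twice in the same ball $B_p$. Near $p$ the metric is radial, so each ray lies in a plane through $p$. If the trajectory misses $p$, a ray can meet it twice only if it lies in the plane that contains $p$ and the trajectory. This excludes just two directions on each cone. If the trajectory passes through $p$, it is a geodesic there, and no other geodesic meets it twice in a small ball. This proves (a).\qed

\subsection{Five Receivers}

For $y\in Y$ put $\psi_y(x)=|x-y|/k$. On some ball in $U$ whose closure misses $Y$, there is a smooth, nowhere vanishing field $h$ of quadratic forms on covectors such that $h(d\psi_y)=0$ for all $y\in Y$. For five points, choose a ball on which these five linear equations in six unknowns have constant rank. For a circle, choose a ball away from its plane and use the cone over the circle with apex $x$.

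Let $g_2^{-1}=g_1^{-1}+\epsilon\chi_0h$, where $\chi_0\neq0$ is a cut-off supported in the ball, and $\epsilon>0$ is so small that $g_2>\beta^{-2}e$. Let the cut-off $\chi$ of the source be positive on $\overline U$.

Each $\psi_y$ solves the eikonal equation of both metrics on $\R^3\setminus\{y\}$. So, for either metric, the rays arriving at $y$ are the integral curves of $-\nabla\psi_y$, and their covectors are $-d\psi_y$. Such a ray is emitted at time $s$ and arrives at a later time $\ell$ exactly when $s$ is a critical point of
\[
f(s)=s+\psi_y(z+sv)
\]
and $\ell=f(s)$. This condition does not involve $\lambda$. If the trajectory misses $y$, then $f$ is strictly convex. Otherwise $f'=1\pm|v|/k\neq0$ away from $y$. Thus there is at most one critical point, and the emission is non-tangential because $|v|_{g_\lambda}>1$.

If $\chi(z+sv)\neq0$ at the critical point, then $f(s)$ is an arrival time by Lemma \ref{lower}. The same is true if $s$ is only a limit of times at which $\chi(z+tv)\neq0$. Indeed, by compactness the nearby emitted rays also meet $WF(S)$ only once up to time $f(s)$, and $WF(u_\lambda)$ is closed. By Lemma \ref{upper}, any other arrival time is a time $t$ with $(y,t)\in\singsupp S$. So the arrival times do not depend on $\lambda$, which proves (b).\qed

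\subsection{Below the Threshold}

Choose a small closed ball $\Omega$ around $z_0$, disjoint from $\overline\Upsilon$, on which $g_1>e$ and $\sup_{v\in V}|v|_{g_1}<1$. Let $\Psi$ be a diffeomorphism that is the identity outside $\Omega$ and changes the metric at $z_0$. Take it so close to the identity that $g_2=\Psi^*g_1$ satisfies the same two inequalities on $\Omega$. Let $P_2=\Psi^*P_1(\Psi^{-1})^*$, where pullbacks act componentwise.

Let $w$ be the solution of $P_2w=S-\Psi^*S$ that vanishes for large negative times. The wave front set of the right side lies over $\Omega$ and is contained in $N^*K\cup\Psi^*N^*K$. For $v\in V$ it contains no characteristic covector of $P_2$. By Lemma \ref{upper}, $w$ is smooth outside $\Omega\times\R$. Thus $u_2=\Psi^*u_1+w$ is a wave for the second system with the same data as $u_1$. This proves (c).\qed

\section{Proof of Theorem \ref{T4}}\label{pf4}

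The vertices $v_1,v_2,v_3$ form a basis of $\R^3$. Let $\varepsilon^1,\varepsilon^2,\varepsilon^3$ be the dual basis and put $\xi_*=\varepsilon^1+\varepsilon^2+\varepsilon^3$. The plane of the triangle is $\{v:\xi_*\cdot v=1\}$. It misses the unit ball of $g_1(z)$, so $|\xi_*|_{g_1}(z)<1$. Each line $L_j=\xi_*+\R\varepsilon^j$ therefore contains two unit covectors of $g_1(z)$.

Let $\xi$ be one of these six covectors, and let $(y,\eta,\ell)$ be a point where its ray meets $\partial W$, with $\ell>0$. This ray is emitted at time $0$ by the three world lines $K(z,v)$ for which $v\in V$ lies on the side opposite to $v_j$. All rays have Euclidean speed at most $c<|v|$. So the emissions are non-tangential, and cases (0) and (1) of Proposition \ref{alt} cannot occur. Each of the three world lines thus emits a $g_2$-ray with the same $(y,\eta,\ell)$.

There are at most two such rays, so one of them is emitted by two of the world lines. Under the additional assumption of the theorem, only the ray that leaves $W$ at $y$ can occur, and the two vertices on that side give the same conclusion.

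This ray passes through $(z+sv,s)$ and $(z+s'w,s')$ for two different $v,w\in V$. If $s\neq s'$, its mean velocity $(s'w-sv)/(s'-s)$ lies in the plane of the triangle, and so has length greater than $c$. This is impossible. Hence $s=s'$ and $sv=sw$, that is, $s=0$.

We have found rays $r_\lambda\in\Ray_\lambda$, $\lambda=1,2$, that are at $z$ at time $0$ and have the same $(y,\eta,\ell)$. By Lemma \ref{sard} and \eqref{var}, for almost every $z$ all such pairs satisfy
\[
\Xi(r_1,0)\cdot\delta z=\eta\cdot\delta y-\delta\ell=\Xi(r_2,0)\cdot\delta z\qquad\text{for all }\delta z .
\]
So, for almost every $z$, the form $h=g_2^{-1}(z)-g_1^{-1}(z)$ vanishes on all six covectors.

It follows that $h=\mu_j(|\xi|^2_{g_1}-1)$ on $L_j$. Evaluating at $\xi_*$ shows that the constants $\mu_j$ have a common value $\mu$. The form $\tilde h=h-\mu g_1^{-1}$ is then equal to the constant $-\mu$ on the three lines. In bilinear notation,
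\[
\tilde h(\varepsilon^j,\varepsilon^j)=0,\qquad\tilde h(\xi_*,\varepsilon^j)=0,\qquad j=1,2,3 .
\]
These six equations force $\tilde h=0$. Hence $\mu=0$ and $h=0$, and by continuity $g_1=g_2$ on $U$.\qed

\end{document}
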